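\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\let\eps=\varepsilon
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title{Almost all oriented trees in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large dense graph contains all $k$-edge trees of moderate maximum degree if its minimum and maximum degree exceed $k/2$ and $2k$, or $2k/3$ and $k$, by a small linear amount. Kontogeorgiou, Santos and Stein found a digraph version for balanced antidirected trees and raised the question of what happens for other oriented trees.

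We show that the graph bounds hold for almost every orientation of every such tree. Our main result is stronger: start from \emph{any} oriented tree with $k$ arcs and maximum degree at most $k^c$, and reverse each arc independently with an arbitrarily small fixed probability. With high probability, the resulting tree lies simultaneously in all dense digraphs of the following three kinds, where all bounds are asymptotic.

The first kind has minimum semidegree above $k/2$, and vertices of outdegree and of indegree above $2k$. The second has minimum semidegree above $2k/3$, and vertices of outdegree and of indegree above $k$. The third includes all oriented graphs of minimum semidegree above $k/2$. None of these constants can be lowered. The perturbation cannot be omitted either: without it, no minimum semidegree $(1-\eps)k$ suffices, even for antidirected trees of bounded degree.
\end{abstract}

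\maketitle

\section{Introduction}\label{sec:intro}

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree slightly above $n/2$ forces an $n$-vertex graph to contain all spanning trees of maximum degree at most $cn/\log n$. For a tree with $k$ edges in a larger graph, no minimum degree below $k$ is enough, as the graph might consist of small cliques. Havet, Reed, Stein and Wood~\cite{HRSW} proposed to add one vertex of large degree. They conjectured that minimum degree $\lfloor 2k/3\rfloor$ and maximum degree $k$ force every tree with $k$ edges. The following theorem gives an approximate form of this conjecture and of its companion for minimum degree $k/2$.

\begin{theorem}[Besomi, Pavez-Sign\'e and Stein~\cite{BPS1}]\label{thm:bps}
Let $\gamma>0$, let $k$ be large, and let $G$ be a graph on at most $k/\gamma$ vertices. Suppose that $\delta(G)\ge(1+\gamma)k/2$ and $\Delta(G)\ge2(1+\gamma)k$, or that $\delta(G)\ge(1+\gamma)2k/3$ and $\Delta(G)\ge(1+\gamma)k$. Then $G$ contains every tree with $k$ edges and maximum degree at most $k^{1/67}$.
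\end{theorem}

For trees of bounded degree, Pokrovskiy, Versteegen and Williams~\cite{PVW} removed the restriction on the order of $G$. Davoodi, Piguet, \v{R}ada and Sanhueza-Matamala~\cite{DPRS} showed that in dense graphs, minimum degree $(1+\gamma)k/2$ and linearly many vertices of degree $(1+\gamma)k$ force all trees with $k$ edges.

We now pass to digraphs. Write $\delta^0(D)$ for the least of all in- and outdegrees of $D$. Write $\Delta(D)$ for the smaller of the maximum outdegree and the maximum indegree of $D$. For an oriented tree $T$, however, $\Delta(T)$ is the maximum degree of the underlying tree. The theorem on spanning trees holds in digraphs for all orientations, by work of Mycroft and Naia~\cite{MN} and of Kathapurkar and Montgomery~\cite{KM}. For smaller trees, the closest result to ours concerns \emph{antidirected} trees, in which each vertex is a source or a sink.

\begin{theorem}[Kontogeorgiou, Santos and Stein~\cite{KoSaSt}]\label{thm:source}
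Let $\gamma,c>0$, let $\ell\ge2$ be an integer, let $n$ be large and let $k\ge\gamma n$. Every $n$-vertex digraph $D$ with $\delta^0(D)\ge(\frac{\ell}{2\ell-1}+\gamma)k$ and $\Delta(D)\ge(1+\gamma)(\ell-1)k$ contains every antidirected tree with $k$ arcs, equally many sources and sinks, and maximum degree at most $(\log n)^c$.
\end{theorem}

Earlier, Stein and Z\'arate-Guer\'en~\cite{SZ} had found the same trees in dense oriented graphs of minimum semidegree $(1+\gamma)k/2$. The recent digraph versions of the Erd\H{o}s--S\'os theorem also need an antidirected tree~\cite{RS,SSW}, or else an Eulerian host of average outdegree above $k-1$~\cite{MV}.

A tree with $k$ edges has $2^k$ orientations, of which just two are antidirected. The authors of~\cite{KoSaSt} suggest that their results might extend to other oriented trees; see also Stein's survey~\cite{survey}. We prove that the sharp bounds of Theorem~\ref{thm:bps} hold for almost all orientations, and indeed for almost all orientations close to any given one. For an oriented tree $T$, let $T_p$ be obtained by reversing each arc of $T$ independently with probability $p$.

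\begin{theorem}\label{thm:main}
For all $\gamma>0$ and $p\in(0,\frac12]$ there are $c>0$ and $k_0$ such that the following holds for every $k\ge k_0$ and every oriented tree $T$ with $k$ arcs and $\Delta(T)\le k^c$. With probability at least $1-k^{-c}$, the tree $T_p$ is contained in every digraph $D$ on at most $k/\gamma$ vertices that satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $\delta^0(D)\ge(1+\gamma)k/2$ and $\Delta(D)\ge2(1+\gamma)k$;
\item $\delta^0(D)\ge(1+\gamma)2k/3$ and $\Delta(D)\ge(1+\gamma)k$;
\item $\delta^0(D)\ge(1+\gamma)k/2$, and at least $\gamma k$ vertices $v$ have $|N^+(v)\cup N^-(v)|\ge(1+\gamma)k$.
\end{enumerate}
\end{theorem}

The order of the quantifiers matters: the digraph may be chosen after the orientation is known. The tree need not be balanced. We record three consequences. First, $T_{1/2}$ is a uniformly random orientation.

\begin{corollary}\label{cor:almostall}
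For every $\gamma>0$ there is $c>0$ such that for large $k$, all but a $k^{-c}$-fraction of the orientations of any tree with $k$ edges and maximum degree at most $k^c$ are contained in all digraphs of Theorem~\ref{thm:main}.
\end{corollary}

Almost all labelled trees have at most logarithmic maximum degree. So these digraphs contain almost all labelled oriented trees with $k$ arcs. Second, taking $p$ small shows that every exception is fragile.

\begin{corollary}\label{cor:edit}
For every $\gamma>0$ there is $c>0$ such that for large $k$, every oriented tree with $k$ arcs and maximum degree at most $k^c$ can be turned, by reversing at most $\gamma k$ arcs, into one that is contained in all digraphs of Theorem~\ref{thm:main}.
\end{corollary}

Third, in an oriented graph the sets $N^+(v)$ and $N^-(v)$ are disjoint, so the second half of condition~(c) follows from the first.

\begin{corollary}\label{cor:oriented}
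With $\gamma,p,c,k$ and $T$ as in Theorem~\ref{thm:main}, with probability at least $1-k^{-c}$ the tree $T_p$ is contained in every oriented graph $D$ on at most $k/\gamma$ vertices with $\delta^0(D)\ge(1+\gamma)k/2$.
\end{corollary}

Regular tournaments show that $k/2$ is the right bound in Corollary~\ref{cor:oriented}. The constants in~(a) and~(b) cannot be lowered either. Indeed, replacing edges by $2$-cycles, the known examples for graphs~\cite{BPS1,BPS2,HRSW} exclude every orientation of some bounded-degree tree. We recall them.

Disjoint cliques of order below $k/2$, joined to one further vertex, contain no path with $k$ edges. Two cliques of order below $2k/3$, joined to one further vertex, miss the spider with three legs of length $k/3$. A clique on $k$ vertices shows that $\Delta(D)\ge k$ is needed in~(b). For the constant $2$, join a root to the roots of $2m+1$ copies of a complete $q$-ary tree of odd height with $\lambda$ leaves. Take two copies of $K_{(m+1)\lambda-1,\,2m\lambda-1}$, and join a new vertex to the larger side of each. Embedding the root at the new vertex puts $(m+1)\lambda$ leaves in one small side. Any other choice puts $2m\lambda$ leaves in one side. For $q\gg m\gg1$, the minimum degree exceeds $k/2$ and the maximum degree is close to $2k$.

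Finally, Theorem~\ref{thm:main} is false for $p=0$, by a wide margin.

\begin{prop}\label{prop:counter}
For all $\eps\in(0,\frac12)$ and $C\ge1$ there is $q$ such that for infinitely many $k$ there are an antidirected tree $T$ with $k$ arcs and $\Delta(T)\le q+1$, and a digraph $D\not\supseteq T$ on $O(k)$ vertices with $\delta^0(D)\ge(1-\eps)k$ and $\Delta(D)\ge Ck$.
\end{prop}

\begin{proof}
Let $q>4/\eps$. Let $T$ be the complete $q$-ary tree of large even height, antidirected so that its root is a source. Its leaves are sources, and there are at least $(1-1/q)k$ of them. Let $r=\lceil4C/\eps\rceil$. Take complete digraphs $K_0,\dots,K_r$ on $\lceil(1-\eps)k\rceil+1$ vertices each, sets $W_1,\dots,W_r$ of size $\lceil\eps k/4\rceil$, and a vertex $u$. For $i\ge1$, add all arcs from $K_0$ to $W_i$, from $W_i$ to $K_i$, and from $K_i$ to $u$. Also add all arcs from $u$ to $K_1$. The degree bounds hold.

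Suppose $D$ contains $T$. If one source lies in $K_0$, then all do, and there is not enough room. So all sinks lie in $K_1\cup\dots\cup K_r\cup\{u\}$. Delete the sink at $u$, if there is one. The component of the root has more than $(1-1/q)k$ vertices, and it lies in $K_i\cup W_i\cup\{u\}$ for a single $i$. This set is too small.
\end{proof}

Theorem~\ref{thm:main} does not say which individual orientations are exceptional. In particular, it does not imply Theorem~\ref{thm:source}. We also do not know whether the bound on the order of $D$ can be dropped.

\section{Overview of the proof and organisation of the paper}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
We work in a reduced digraph $R$ of $D$. An antidirected tree can be laid along a single arc of $R$, but it is confined to one anticonnected component~\cite{KoSaSt}. A general oriented tree needs directed cycles instead of arcs, and the clusters it can reach depend on its orientation. Our main observation is that after a small perturbation, only the \emph{underlying graph} of $R$ matters.

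To see why, fix a directed cycle $Z$ in a weak component of $R$, and map the tree to $R$ from the root downwards. If the next arc of the tree has the direction that brings us closer to $Z$, we move closer. Otherwise we move anywhere. The perturbation supplies every short pattern of directions with positive probability. So almost all vertices end up on $Z$, evenly spread apart from a parity constraint. There are only boundedly many such rules, so with high probability all of them work at once. This is why $D$ may be chosen after $T_p$.

Next we show that directed cycles can fill a weak component as well as edges could fill the underlying graph. The delicate case is an unbalanced tree in a bipartite component, where we use linear programming duality.

What remains is to distribute the tree among the components, using a vertex of large degree. Here a new difficulty appears. A vertex of large outdegree may have all its in-neighbours in one place, so the branches that point towards it cannot be separated. We deal with this by choosing both the vertex of $D$ and the vertex at which we cut the tree according to the orientation.

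The scheme of joining components through one vertex comes from~\cite{BPS1,KoSaSt}. Spreading a tree along a directed cycle by a random walk goes back to K\"uhn, Mycroft and Osthus~\cite{KMO}; see also~\cite{MN}. There the randomness is chosen by the embedding algorithm, whereas ours lies in the tree.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects notation, facts on trees, and the diregularity lemma. Section~\ref{sec:comp} shows how directed cycles fill a weak component. Section~\ref{sec:embed} analyses the perturbed tree and proves our embedding result, Lemma~\ref{lem:embed}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Digraphs have no loops or parallel arcs, but directed cycles of length two are allowed. A \emph{component} of a digraph is a component of its underlying graph, and \emph{bipartite} also refers to the underlying graph. A homomorphism of digraphs preserves arcs with their directions. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$ and all constants chosen before $y$.

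\subsection{Trees}
Let $T$ be an oriented tree with $k$ arcs. The \emph{mass} of a set of its vertices is its size divided by $k+1$. The \emph{branches} at a vertex $z$ are the components of $T-z$, each rooted at its neighbour of $z$. A branch is an \emph{out-branch} if the arc between $z$ and its root leaves $z$, and an \emph{in-branch} otherwise.

\begin{lemma}\label{lem:centroid}
\begin{enumerate}[(i)]
\item If the vertices of a tree have real weights with sum $E\ge0$, then there is a vertex at which every branch has weight at most $E/2$.
\item Numbers in $[0,\frac12]$ with sum at most $1$ can be divided into three groups with sums at most $\frac12$, and into two groups with sums at most $\frac23$. Groups may be empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), at most one side of each edge has weight above $E/2$. Direct the edge towards that side if there is one, and take a vertex with no outgoing edge. For (ii), merge the two lightest groups as long as there are at least four. One further such merge gives the second statement.
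\end{proof}

Suppose $\Delta(T)\le\Delta$, and root $T$ at $z$. In each branch, repeatedly cut off a minimal subtree that consists of a vertex with all its remaining descendants and has at least $\sqrt k$ vertices. We call these subtrees, the non-empty remainders of the branches, and $\{z\}$ the \emph{pieces} of $(T,z)$. We fix them independently of the orientation. They satisfy the following.

\begin{fact}\label{fact:pieces}
Each piece has at most $\Delta\sqrt k+1$ vertices. At most $\Delta+1$ pieces have fewer than $\sqrt k$ vertices, and there are at most $\sqrt k+\Delta+1$ pieces.
\end{fact}

\subsection{The diregularity lemma}
An ordered pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if the density of arcs from $X'$ to $Y'$ is within $\eps$ of that from $X$ to $Y$, for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.

\begin{lemma}[Alon and Shapira~\cite{AS}, degree form]\label{lem:reg}
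For every $\eps>0$ there are $M$ and $n_0$ such that the following holds for all $d\in[0,1]$. Every digraph on $n\ge n_0$ vertices has a vertex partition $V_0,\dots,V_r$ and a spanning subdigraph $D'$ such that:
\begin{enumerate}[(i)]
\item $r\le M$, $|V_0|\le\eps n$, and $V_1,\dots,V_r$ have a common size $s$;
\item every vertex loses at most $(d+\eps)n$ out-neighbours and at most $(d+\eps)n$ in-neighbours in $D'$;
\item $V_1,\dots,V_r$ are independent in $D'$, and every ordered pair of them is $\eps$-regular in $D'$, with density $0$ or at least $d$.
\end{enumerate}
\end{lemma}

The \emph{reduced digraph} $R$ has the \emph{clusters} $V_1,\dots,V_r$ as vertices and the pairs of positive density as arcs. Let $VW$ be an arc of $R$ and let $Y\subseteq W$ with $|Y|\ge\eps s$. By regularity, all but at most $\eps s$ vertices of $V$ have at least $(d-\eps)|Y|$ out-neighbours in $Y$. We call them \emph{typical} for $Y$. The same applies with directions reversed.

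\section{Weak components}\label{sec:comp}

In this section, $\kappa>0$ is a real number and $R$ is a digraph with $\delta^0(R)\ge\kappa/2$. The \emph{weight} of $X\subseteq V(R)$ is $\wt X=|X|/\kappa$. A \emph{part} of $R$ is either a non-bipartite component or one side of a bipartite component. All neighbours of a vertex lie in one part, and
\begin{equation}\label{eq:parts}
\text{every part has weight at least }\delta^0(R)/\kappa\ge\tfrac12 .
\end{equation}
The first lemma is a standard insertion argument.

\begin{lemma}\label{lem:cover}
Every component $C$ of $R$ has disjoint directed cycles that cover a set of weight at least $\min\{\wt C,1\}$.
\end{lemma}

\begin{proof}
Take disjoint directed cycles in $C$ covering a largest possible set $U$, and suppose that $U\ne C$ and $\wt U<1$. Then $C-U$ is acyclic. Take a maximal directed path in $C-U$, from $x$ to $y$ say. All in-neighbours of $x$ and all out-neighbours of $y$ lie in $U$. As $\wt U<1$, some in-neighbour of $x$ is followed on its cycle by an out-neighbour of $y$. Inserting the path there enlarges $U$, a contradiction.
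\end{proof}

In a bipartite component, disjoint cycles cover equally many vertices on both sides. This is not enough for an unbalanced tree, so we allow the cycles to overlap on the lighter side.

\begin{lemma}\label{lem:bip}
Let $C$ be a bipartite component of $R$ with sides $X$ and $Y$. Let $0\le a\le\frac12$ and $0<b\le\min\{\wt Y,1\}$. For a directed cycle $Z$ in $C$, spread mass $a$ evenly over $Z\cap X$ and mass $b$ evenly over $Z\cap Y$. Then there is a probability distribution on the directed cycles of $C$ under which every vertex receives expected mass at most $1/\kappa$.
\end{lemma}

\begin{proof}
Give the vertices prices $w\ge0$, and put $W_X=\sum_{x\in X}w(x)/\kappa$ and $W_Y=\sum_{y\in Y}w(y)/\kappa$. By the separating hyperplane theorem, it suffices to find for each $w$ a directed cycle whose average price is at most $2W_X$ on $X$ and at most $W_Y/b$ on $Y$. Indeed, the mass spread on such a cycle costs at most $W_X+W_Y$.

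Let $X'=\{x\in X:w(x)\le2W_X\}$. Then $\wt{X\setminus X'}<\frac12$, so every vertex of $Y$ has an in-neighbour and an out-neighbour in $X'$.

List $Y$ as $y_1,y_2,\dots$ by non-increasing price. For $0<t\le b$, put $q(t)=w(y_{\lceil t\kappa\rceil})$ and $Y_t=\{y_i:i<\lceil t\kappa\rceil\}$. Then $\wt{Y_t}<t$, the vertices of $Y\setminus Y_t$ have price at most $q(t)$, and $\int_0^bq\le W_Y$. By averaging, there is $t\in(0,b/2]$ with
\begin{equation}\label{eq:avg}
\tfrac12\big(q(t)+q(b-t)\big)\le W_Y/b .
\end{equation}
Note that $q(b-t)\le q(t)$. Put $H=Y_{b-t}$ and $F=X'\cup(Y\setminus H)$. If $R[F]$ has a directed cycle, then this cycle is as required.

So suppose $R[F]$ is acyclic. Since $\wt H<b\le\wt Y$, there is a vertex in $Y\setminus H$. Take a maximal directed path in $R[F]$ through it, from $x$ to $x'$ say. Then $x$ has no in-neighbour in $F$ and $x'$ has no out-neighbour in $F$. Hence $x,x'\in X'$, and both $N^-(x)$ and $N^+(x')$ lie in $H$. Therefore
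\[
\wt{N^-(x)\cap N^+(x')}\ge1-\wt H>1-b+t\ge t .
\]
So this intersection contains a vertex $y\notin Y_t$, which closes the path to a directed cycle. This cycle has at least two vertices in $Y$. One of them has price at most $q(t)$, and all others have price at most $q(b-t)$. By~\eqref{eq:avg}, the cycle is as required.
\end{proof}

Let $T$ be an oriented tree and $z\in V(T)$. Choosing a part for the root of a subtree determines a part for each of its vertices: we stay in the same component, and alternate between the sides if it is bipartite. A \emph{free assignment} chooses a part for $z$, and thereby for all of $T$. An \emph{assignment at $z$} chooses a part for the root of each branch at $z$, and thereby for all of $T-z$. An assignment of either kind is \emph{feasible} if the mass of the vertices assigned to each part is at most the weight of that part. Feasibility does not depend on any directions.

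\section{Embedding perturbed trees}\label{sec:embed}

\subsection{Steering a tree onto a cycle}
Fix $M$. A \emph{guide} consists of the following data:
\begin{itemize}
\item a connected bipartite digraph $S$ on at most $2M$ vertices with $\delta^0(S)\ge1$, whose two sides are labelled $0$ and $1$;
\item a directed cycle $Z$ in $S$;
\item maps $f^+$ and $f^-$ with $f^\pm(v)\in N^\pm_S(v)$ for all $v$. On $Z$, they are the successor and predecessor maps. For $v\notin Z$, at least one of $f^+(v)$ and $f^-(v)$ is closer to $Z$ than $v$ in the underlying graph.
\end{itemize}
Such maps exist for all $S$ and $Z$. Up to isomorphism, the number of guides is bounded in terms of $M$.

Let $P$ be a rooted oriented tree. A guide and an image for the root determine a homomorphism $g\colon P\to S$: a child $t'$ of $t$ is mapped to $f^+(g(t))$ if the arc goes from $t$ to $t'$, and to $f^-(g(t))$ otherwise. Let $n_i$ be the number of vertices of $P$ whose images have label $i$. The \emph{ideal load} of $P$ on a vertex $v$ with label $i$ is $2n_i/|Z|$ if $v\in Z$, and $0$ otherwise. We call $P$ \emph{$\eta$-good} if for every guide, every image of the root and every $v$, the number $|g^{-1}(v)|$ exceeds the ideal load by at most $\eta|P|$.

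\begin{lemma}\label{lem:good}
For all $M$, $\eta>0$ and $p\in(0,\frac12]$ there is $c\in(0,\frac1{30}]$ such that the following holds for large $k$. Let $T$ be an oriented tree with $k$ arcs and $\Delta(T)\le k^c$, and let $z\in V(T)$. With probability at least $1-k^{-1/10}$, all but at most $2k^{4/5}$ vertices lie in $\eta$-good pieces of $(T_p,z)$.
\end{lemma}

\begin{proof}
Fix a guide, with $|Z|=2m$ say. Starting at any vertex, apply $L$ maps chosen independently from $\{f^+,f^-\}$, where in each step both maps have probability at least $p$. We claim that for $L$ large in terms of $M$, $\eta$ and $p$, the final vertex is within total variation distance $\eta/4$ of being uniform on the $m$ vertices of $Z$ with the appropriate label.

Indeed, the walk never leaves $Z$, and from any vertex it reaches $Z$ within $2M$ steps with probability at least $p^{2M}$. So it is on $Z$ after $\lfloor L/2\rfloor$ steps with probability tending to $1$. Its final position is then determined by the number of later steps that use $f^+$, taken modulo $m$. For an $m$th root of unity $\omega\ne1$ and $\theta\in[p,1-p]$, the quantity $|1-\theta+\theta\omega|$ is bounded away from $1$ in terms of $M$ and $p$. So this number tends to the uniform distribution modulo $m$, which proves the claim.

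Let $c=1/(20L+10)$ and $\Delta=k^c$, so that $\Delta^{2L+1}=k^{1/10}$. Fix a piece $P$ with $|P|\ge\sqrt k$, a guide, an image of the root, and a vertex $v$ of the guide. For $t\in P$ at depth at least $L$ in $P$, let $\pi_t$ be the probability that $g(t)=v$, conditional on the directions of all arcs except the last $L$ on the path from the root of $P$ to $t$. By the claim, $\sum_t\pi_t$ exceeds the ideal load on $v$ by at most $\eta|P|/4$. At most $\Delta^L\le\eta|P|/4$ vertices of $P$ have depth less than $L$.

Put $Y_t=\mathbf 1[g(t)=v]-\pi_t$. This depends only on the arcs between the root and $t$. If $t$ and $t'$ are at distance more than $2L$, then for one of them, say $t$, the last $L$ arcs avoid the path from the root to $t'$. Conditioning on all other arcs gives $\mathbb E[Y_tY_{t'}]=0$. Hence $\mathbb E[(\sum_tY_t)^2]\le\Delta^{2L+1}|P|$, and by Chebyshev's inequality
\[
\mathbb P\Big(\sum_tY_t>\eta|P|/2\Big)\le\frac{4k^{1/10}}{\eta^2|P|}=O(k^{-2/5}).
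\]
There are boundedly many choices for the guide, the image of the root, and $v$. So $P$ fails to be $\eta$-good with probability $O(k^{-2/5})$. By Markov's inequality, with probability $1-O(k^{-1/5})$ the pieces of size at least $\sqrt k$ that are not $\eta$-good contain at most $k^{4/5}$ vertices. By Fact~\ref{fact:pieces}, the smaller pieces also contain at most $k^{4/5}$ vertices.
\end{proof}

\subsection{The embedding lemma}\label{ssec:setting}
We now fix the setting for the rest of the paper. We may assume $\gamma\le\frac12$. Choose $\eps\ll d\ll\gamma$, take $M$ from Lemma~\ref{lem:reg}, and choose $\eta\ll\gamma,1/M$. Take $c$ from Lemma~\ref{lem:good}, and let $k$ be large. An oriented tree is \emph{good at $z$} if all but at most $2k^{4/5}$ of its vertices lie in $\eta$-good pieces when it is rooted at $z$. None of this depends on the host digraph.

Let $D$ be a digraph as in Theorem~\ref{thm:main}. Let $u^+$ be a vertex of maximum outdegree and $u^-$ a vertex of maximum indegree; they may coincide. Apply Lemma~\ref{lem:reg} to $D-\{u^+,u^-\}$, obtaining a reduced digraph $R$ with clusters of size $s\ge k/(2M)$. Put
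\[
\kappa=(1+\gamma/2)k/s .
\]
For $u\in\{u^+,u^-\}$, let $N^+_R(u)$ be the set of clusters that contain at least $ds$ out-neighbours of $u$, and define $N^-_R(u)$ likewise.

Deleting $u^\pm$ and $V_0$, passing to $D'$, and ignoring clusters with fewer than $ds$ neighbours of $u^\pm$ removes at most $10d|D|\le\gamma k/10$ vertices from any of the neighbourhoods in question. Thus $\delta^0(R)\ge\kappa/2$, the four sets $N_R^\pm(u^\pm)$ are non-empty, and in the three cases of Theorem~\ref{thm:main}:
\begin{enumerate}[(a)]
\item $\wt{N^+_R(u^+)}\ge2$ and $\wt{N^-_R(u^-)}\ge2$;
\item $\wt{N^+_R(u^+)}\ge1$, $\wt{N^-_R(u^-)}\ge1$ and $\delta^0(R)\ge2\kappa/3$;
\item some cluster $V$ has $\wt{N_R^+(V)\cup N_R^-(V)}\ge1$.
\end{enumerate}
For (c), take a cluster containing one of the $\gamma k>|V_0|+2$ vertices with many neighbours.

An assignment at $z$ is \emph{anchored at $u\in\{u^+,u^-\}$} if the part chosen for the root of each out-branch meets $N^+_R(u)$, and the part chosen for the root of each in-branch meets $N^-_R(u)$.

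\begin{lemma}\label{lem:embed}
Let $T$ be an oriented tree with $k$ arcs and $\Delta(T)\le k^c$ that is good at $z$. If $T$ has a feasible free assignment, or a feasible assignment at $z$ anchored at some $u\in\{u^+,u^-\}$, then $T\subseteq D$.
\end{lemma}

\begin{proof}
In the anchored case we map $z$ to $u$ and disregard the piece $\{z\}$ from now on. We proceed in three steps.

\smallskip
\emph{Step 1. (Choosing cycles.)}
For each component $C$ of $R$ that is used, we define a connected bipartite digraph $S_C$ and a distribution on its directed cycles. We also give each vertex of $T$ assigned to $C$ a label in $\{0,1\}$.

If $C$ is bipartite, let $S_C=C$, label its sides $0$ and $1$, and give each vertex of $T$ the label of its side. Let $a\le b$ be the masses assigned to the two sides. Then $a\le\frac12$, and $b$ is at most the weight of its side. We use the distribution from Lemma~\ref{lem:bip}.

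If $C$ is not bipartite, let $S_C$ have vertex set $C\times\{0,1\}$, with an arc from $(V,i)$ to $(W,1-i)$ for each arc $VW$ of $C$. This digraph is connected, and $(V,i)$ has label $i$. Label the vertices of $T$ by the parity of their depth. Take the cycles from Lemma~\ref{lem:cover}, covering a set $U$, and pick one with probability proportional to its length. If it is odd, take its unique lift to $S_C$. If it is even, take one of its two lifts uniformly at random.

Now choose a cycle independently for each piece, from the distribution of its component, and extend it to a guide. The labels determine the ideal loads of the piece, which we project to the clusters. In a bipartite component, the expected total ideal load on each cluster is at most $(k+1)/\kappa$, by Lemma~\ref{lem:bip}. In a non-bipartite component that receives mass $\mu$, it is at most $\mu(k+1)/|U|$. This is again at most $(k+1)/\kappa$, since $\mu\le\min\{\wt C,1\}\le\wt U$.

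Each piece has at most $k^{3/5}$ vertices, so the total ideal load on a cluster has variance at most $(k+1)k^{3/5}$. By Chebyshev's inequality, we can fix the cycles so that every cluster has total ideal load at most $(k+1)/\kappa+k^{9/10}$.

\smallskip
\emph{Step 2. (Mapping $T$ to $R$.)}
In the free case, map $z$ to any vertex of $S_C$ with the label of $z$. In the anchored case, map the root of each branch to a vertex of $S_C$ that has the right label and projects to a cluster of $N_R^+(u)$ or $N^-_R(u)$, according to the direction of the branch. This is possible by the definition of an anchored assignment.

Map all other vertices from the top down, always using the guide of the piece that contains the parent. Projecting to $R$ gives a homomorphism $h$. The children of any one vertex, other than $z$ in the anchored case, are mapped to at most two clusters, one for each direction. Each cluster corresponds to at most two vertices of $S_C$. Since $T$ is good at $z$, every cluster $V$ satisfies
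\[
|h^{-1}(V)|\le\frac{k+1}{\kappa}+k^{9/10}+2\eta(k+1)+2k^{4/5}\le\Big(1-\frac\gamma5\Big)s .
\]

\emph{Step 3. (Embedding $T$.)}
In each cluster choose a \emph{reserve} of $\lfloor\gamma s/10\rfloor$ vertices. In the anchored case, let it contain at least $ds$ out-neighbours of $u$ if the cluster is in $N_R^+(u)$, and at least $ds$ in-neighbours of $u$ if it is in $N_R^-(u)$.

We embed the pieces one at a time, from the top down. When we start a piece, let $F(V)$ be the set of unused vertices of $V$ outside the reserve. By Step~2, $|F(V)|\ge\gamma s/10$. We embed the root $t$ of the piece in the reserve of $h(t)$, and every other vertex $t$ of the piece in $F(h(t))$. We require the image of $t$ to be typical, in the relevant direction, for both the reserve and the set $F(V)$ of each cluster $V$ to which children of $t$ are mapped. This excludes at most $4\eps s$ vertices.

The image of the parent of $t$, if there is one, is either $u$ or a typical vertex. So it has at least $(d-\eps)\gamma s/11$ neighbours of the right direction in the set where $t$ must go. By Fact~\ref{fact:pieces}, at most $k^{3/5}$ of them have been used. As $\eps\ll d\ll\gamma$, a suitable image always exists.
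\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let the two colour classes of $T$ have masses $a\le b$. The \emph{excess} $e(G)$ of a set $G\subseteq V(T)$ is its mass in the larger class minus its mass in the smaller class. Put $E=e(V(T))=b-a$. By Lemma~\ref{lem:centroid}(i), there are a vertex $z$ at which all branches have mass at most $\frac12$, and a vertex $z^*$ at which all branches have excess at most $E/2$. At most two branches at $z$ have mass above $\frac13$.

Consider $z$, $z^*$ and the roots of these branches. These at most four vertices do not depend on the orientation. By Lemma~\ref{lem:good}, with probability at least $1-4k^{-1/10}\ge1-k^{-c}$ the tree $T_p$ is good at all of them. Fix such an outcome, and call it $T$ from now on.

Let $D$ be any digraph as in the theorem, with $R$ and $u^\pm$ as in Section~\ref{ssec:setting}. By Lemma~\ref{lem:embed}, it suffices to find a feasible free assignment, or a feasible anchored assignment at one of our four vertices. This task is symmetric under reversing all arcs of $T$ and $D$, which exchanges $u^+$ and $u^-$.

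If some part has weight at least $1$, or some side of a bipartite component has weight at least $b$, then by~\eqref{eq:parts} there is a feasible free assignment. This settles case~(c). In the other cases we may assume that
\begin{equation}\label{eq:small}
\text{all parts have weight below $1$, and all sides have weight below $b$.}
\end{equation}

When we anchor at $u^+$, we fix a part $C_0$ that meets $N_R^-(u^+)$, and we assign the roots of all in-branches to $C_0$. Let $K_0$ be the component containing $C_0$, and let $\mathcal K$ be the set of components that meet $N_R^+(u^+)$. The \emph{items} at a vertex are its out-branches and the union $I$ of its in-branches, which may be empty. To \emph{send} a group of items to a part that meets $N^+_R(u^+)$ is to assign the roots of its out-branches to that part. To send it to a component in $\mathcal K$ is to send it to any such part of that component.

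\subsection*{Case (a)}
By symmetry, we may assume that the in-branches at $z$ have total mass at most $\frac12$. We anchor at $u^+$. By Lemma~\ref{lem:centroid}(ii), the items at $z$ can be divided into three groups of mass at most $\frac12$. Call the group containing $I$ \emph{pinned}. By~\eqref{eq:small}, the set $N^+_R(u^+)$ meets at least three parts.

If $|\mathcal K|\ge3$, send the groups to three different components, sending the pinned group to $K_0$ if $K_0\in\mathcal K$. Every component receives mass at most $\frac12$, so we are done by~\eqref{eq:parts}.

Otherwise $\mathcal K=\{B,K\}$, where $B$ is bipartite and both of its sides meet $N_R^+(u^+)$. Number the groups $G_1,G_2,G_3$ as follows. If $K_0=B$, let $G_2$ be the pinned group and let $G_1$ be the lighter of the other two. If $K_0\ne B$, let $G_3$ be the pinned group. Let $G_i$ have mass $m_i$, and let its two colour classes have masses $h_i\ge l_i$.

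Send $G_3$ to $K$. Send $G_2$ to a side of $B$, namely to $C_0$ if $K_0=B$. Send $G_1$ to a side of $B$ so that the heavier colour classes of $G_1$ and $G_2$ lie on opposite sides. All components other than $B$ receive mass at most $\frac12$. So this assignment is feasible unless some side $X$ of $B$ satisfies
\begin{equation}\label{eq:over}
h_i+l_j>\wt X\ge\tfrac12,\qquad\text{where }\{i,j\}=\{1,2\}.
\end{equation}
If $K_0=B$, then $h_1+l_2\le m_1+m_2/2\le\frac12$, because $m_1\le m_3$, and so $j=1$. Thus in either case $G_j$ is not pinned. Send $G_j$ to $K$ instead. Now $B$ receives mass at most $\frac12$, and it remains to check $K$.

If $K$ is bipartite, then by~\eqref{eq:over} each of its sides receives mass at most
\[
h_j+m_3\le1-h_i-l_j<\tfrac12 .
\]
If $K$ is not bipartite, then $N_R^+(u^+)$ lies in $X\cup Y\cup K$, where $Y$ is the other side of $B$. By~\eqref{eq:small}, we have $\wt Y<b=1-a\le1-l_j$. Together with~\eqref{eq:over}, this gives
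\[
\wt K\ge2-\wt X-\wt Y>2-(h_i+l_j)-(1-l_j)=1-h_i\ge m_j+m_3 .
\]
So the assignment is feasible.

\subsection*{Case (b)}
Now every part has weight at least $\frac23$, by~\eqref{eq:parts}. By~\eqref{eq:small}, each of $N^+_R(u^+)$ and $N_R^-(u^-)$ meets at least two parts. Call $u^+$ \emph{split} if $|\mathcal K|\ge2$. Otherwise $N_R^+(u^+)$ meets both sides of one bipartite component $B$. Define the same notion for $u^-$ symmetrically.

We use two observations. Each gives a feasible assignment anchored at $u^+$, at any vertex $x$ of $T$, and each has a symmetric version for $u^-$.
\begin{enumerate}[(1)]
\item \emph{Suppose $u^+$ is split, and the items at $x$ can be divided into two groups of mass at most $\frac23$.} Send the groups to different components, sending the group containing $I$ to $K_0$ if $K_0\in\mathcal K$. Every component receives mass at most $\frac23$.
\item \emph{Suppose $u^+$ is not split and $I$ has mass at most $\frac23$. Suppose also that the items at $x$, together with the extra item $\{x\}$, can be divided into two groups whose excesses differ by at most $\frac13$.} Send the groups to opposite sides of $B$, sending the group containing $I$ to $C_0$ if $K_0=B$. Each side receives mass at most $\frac12(1+\frac13)=\frac23$. If $K_0\ne B$, then $I$ goes to $K_0$ instead, which only lightens $B$.
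\end{enumerate}

By symmetry, we may assume that all items at $z$ have mass at most $\frac12$. If $u^+$ is split, then Lemma~\ref{lem:centroid}(ii) and~(1) finish the proof. So assume that it is not. If all items at $z$ have mass at most $\frac13$, then their excesses lie in $[-\frac13,\frac13]$. Distributing them and $\{z\}$ greedily keeps the difference between the two groups at most $\frac13$, and~(2) applies. So assume that some item at $z$ has mass in $(\frac13,\frac12]$.

Suppose first that $u^-$ is split. If this item is $I$, apply~(1) for $u^-$ at $z$, with the in-branches as one group and the out-branches as the other. If it is an out-branch with root $z'$, then the branch at $z'$ containing $z$ is an in-branch of mass below $\frac23$. The other branches at $z'$ have total mass at most $\frac12$. Apply~(1) for $u^-$ at $z'$, with these two groups.

It remains to treat the case that neither $u^+$ nor $u^-$ is split. This case is symmetric again, and we work at $z^*$. Since $R$ has a bipartite component, \eqref{eq:small} gives $b>\frac23$. Hence $t:=\frac12(E-\frac13)$ lies in $(0,\frac13]$. A group and its complement in $V(T)$ have excesses differing by at most $\frac13$ exactly when the excess of the group lies in $[t,t+\frac13]$.

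Let $I$ and $O$ be the unions of the in-branches and of the out-branches at $z^*$. By symmetry, we may assume that $e(I)\le e(O)$. Then
\[
e(I)\le\frac E2+\frac1{k+1}\le t+\frac13\qquad\text{and}\qquad e(O)\ge\frac E2-\frac1{k+1}\ge t .
\]
If $I$ has mass above $\frac23$, then $O$ has mass below $\frac13$, and so $e(O)\in[t,t+\frac13]$. We apply~(2) for $u^-$, with $O$ as one of the groups.

Finally, suppose $I$ has mass at most $\frac23$. The items at $z^*$, together with $\{z^*\}$, have total excess $E\ge t$, and each has excess at most $t+\frac13$. If one of them has excess at least $t$, let it form a group. Otherwise, collect items until their total excess first reaches $t$; it is then below $2t\le t+\frac13$. In both situations,~(2) applies for $u^+$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
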